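# A short proof of explosion and stabilization for random walk in random scenery and the divisible sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee, Peres and Sava-Huss proved a phase transition for optimal stopping of random walk in random scenery on bounded-degree graphs, and deduced one for the divisible sandpile. We give a much shorter proof of their theorem. The proof also reaches the endpoint of their moment condition: a finite third moment suffices for stabilization, which answers one of their questions.

## 1. Results

Let $G=(V,E)$ be an infinite connected graph with degrees at most $d$, and let $B(x,\rho)$ denote its closed balls. Let $(X_n)$ be simple random walk, with transition operator $P$. The *scenery* $(\xi(v))_{v\in V}$ is i.i.d. and independent of the walk. We also write $\xi$ for a single value.

The symbols $\mathbf P_x,\mathbf E_x$ refer to the walk from $x$ with the scenery frozen, and $\mathbb P,\mathbb E$ refer to the scenery. Thus $\mathbb E\mathbf E_x$ is the joint expectation. Put $\zeta(v)=\xi(v)/\deg v$ and
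$$
S_n=\sum_{k<n}\zeta(X_k),\qquad R_n(x)=\mathbf E_xS_n,\qquad R(x)=\sup_{n\ge0}R_n(x),\qquad u(x)=\sup_\tau \mathbf E_xS_\tau ,
$$
where $\tau$ ranges over bounded stopping times. Then $0\le R\le u$.

Let $g(x,v)=\sum_{k\ge0}P^k(x,v)/\deg v$. The graph is *doubly transient* if $\sum_v g(x,v)^2<\infty$ for every $x$.

**Theorem.**

**(i)** If $\mathbb E\xi\in(0,\infty]$, then $R\equiv\infty$ almost surely.

**(ii)** Suppose that $\mathbb E\xi=0$, that $\xi\not\equiv0$, and that $\xi$ has finite variance or is symmetric. Then $u\equiv\infty$ almost surely. If $G$ is not doubly transient, then $R\equiv\infty$ almost surely.

**(iii)** If $\mathbb E\xi\in[-\infty,0)$, $q\ge1$ and $\mathbb E(\xi^+)^{2q+1}<\infty$, then
$$\sup_x\ \mathbb E\mathbf E_x\big[(\sup_nS_n)^q\big]<\infty .$$

**(iv)** Suppose that $|B(o,\rho)|\le C\rho^D$ for some $o\in V$, some $D\ge1$ and all $\rho\ge1$. If $\mathbb E\xi\in[-\infty,0)$ and $\mathbb E(\xi^+)^p<\infty$ for some $p>D$, then almost surely $u$ is finite everywhere.

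The function $u$ is the odometer of the divisible sandpile with masses $1+\xi$ (Section 5). So the sandpile explodes in cases (i) and (ii), and stabilizes in cases (iii) and (iv).

### Previous results

Levine, Murugan, Peres and Ugurcan [2] proved the sandpile phase transition on vertex-transitive graphs. At criticality they assumed finite variance, unless the graph is recurrent. Cipriani, Hazra and Ruszel [3] treated certain symmetric heavy-tailed laws.

For general bounded-degree graphs the result is due to Bou-Rabee, Peres and Sava-Huss [1], and I know of no other proof. Their main theorem [1, Theorem 1.1] consists of (i), (ii), and the moment bound in (iii) under the stronger assumption that $\mathbb E(\xi^+)^p<\infty$ for some $p>2q+1$. Their Theorems 1.2 and 1.3 are the sandpile statements, including (iv).

### What is new

The main contribution is the proof. Sections 2–4 below replace the following arguments of [1, §§4–7].

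| Step | In [1] | Here |
|---|---|---|
| Zero–one law | Separate transient and recurrent proofs | A Lipschitz bound (Lemma 1) |
| (i) | A no-dominance lemma and a truncated weak law | Fatou's lemma |
| (ii), not doubly transient | A second no-dominance lemma, truncation, fourth moments, Paley–Zygmund | Lemma 1 and the central limit theorem |
| (ii), $\mathbb Eu=\infty$ | Multistage selection of traps, a Green martingale, unbounded stopping times, bias estimates | One stop-or-continue decision (Lemma 2) |
| (iii) | A heat kernel theorem, good-walk events, Fuk–Nagaev, dyadic chaining | Counting positive times, and one fixed-time estimate (Lemma 3) |
| (iv) | Conditioning the scenery, Bernstein's inequality, a second chaining argument | Lemma 3 again |

The method also gives two new statements.

- Part (iii) includes the endpoint exponent. Taking $q=1$ shows that a third moment suffices for stabilization, as asked in [1, §9]. By the examples in [1, §8], no smaller power suffices.
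- On vertex-transitive graphs, critical explosion needs neither finite variance nor symmetry (Section 6). This settles the transitive case of another question in [1, §9].

From [1] I keep the stopping representation of the odometer, the use of Hewitt–Savage and Efron–Stein, the idea of negative traps, the moment expansion for local times, and the convexity argument for symmetric laws. The split according to double transience and the use of the central limit theorem come from [2]. Other sources are credited where they are used.

### Standard tools

We use the following general facts, and no result from [1].

- **Hewitt–Savage** [5]. An event invariant under transpositions of the i.i.d. values $\xi(v)$ has probability $0$ or $1$.
- **Lindeberg's central limit theorem** [5]. Let $\xi$ have mean zero and finite positive variance. If the functions $a_n$ are finitely supported and $\|a_n\|_\infty/\|a_n\|_2\to0$, then $\sum_va_n(v)\xi(v)/\|a_n\|_2$ converges in law to $N(0,\operatorname{Var}\xi)$.
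- **Harris** [6]. Nonnegative increasing functions $f,h$ of independent real variables satisfy $\mathbb E[fh]\ge\mathbb Ef\,\mathbb Eh$.
- **Efron–Stein** [6]. If $f\in L^2$ depends on finitely many independent variables and $f^{(v)}$ is obtained by resampling the $v$-th, then $\operatorname{Var}f\le\frac12\sum_v\mathbb E(f-f^{(v)})^2$.
- **Rosenthal** [7]. For $r\ge2$ and finitely many independent centered $Y_i$,
$$\mathbb E\Big|\sum_i Y_i\Big|^r\le C_r\Big[\Big(\sum_i\mathbb EY_i^2\Big)^{r/2}+\sum_i\mathbb E|Y_i|^r\Big].$$
- **Carne–Varopoulos** [8, §13.2], needed only for (iv). For $k\ge1$, $P^k(x,v)\le2\sqrt d\,e^{-\operatorname{dist}(x,v)^2/(2k)}$.

## 2. Occupation functions are Lipschitz

Let $L_n(v)=\#\{k<n:X_k=v\}$. Fix a starting point $x$. For a bounded stopping time $\tau$, put
$$a_\tau(v)=\frac{\mathbf E_xL_\tau(v)}{\deg v}.$$
This function has finite support, and
$$
\mathbf E_xS_\tau=\sum_va_\tau(v)\xi(v),\qquad 0\le a_\tau\le g(x,\cdot),\qquad \frac nd\le\|a_n\|_1\le n. \tag{1}
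$$

Let $u_n(x)=\max_{\tau\le n}\mathbf E_xS_\tau$. This is a maximum of finitely many linear forms in the scenery, all with nonnegative coefficients, and $u_n\uparrow u$. A stopping rule either stops at once, or collects $\zeta(x)$ and follows an arbitrary rule from $X_1$. Hence
$$
u_0=0,\qquad u_{n+1}=(\zeta+Pu_n)^+,\qquad u=(\zeta+Pu)^+. \tag{2}
$$
In particular, if $u$ is finite at one vertex, then it is finite at the neighbors of that vertex, and so everywhere.

The next lemma is a version of the familiar fact that a unit current carries at most one unit through any edge.

**Lemma 1.** *Each $a=a_\tau$ satisfies $|a(v)-a(w)|\le\operatorname{dist}(v,w)$. Consequently,*
$$
\|a\|_\infty^2\le2\|a\|_1,\qquad \|a\|_\infty^3\le3\|a\|_2^2. \tag{3}
$$

*Proof.* The event $\{k<\tau\}$ is determined by $X_0,\dots,X_k$. So $a(y)$ is the expected number of steps that the stopped walk takes from $y$ to any given neighbor.

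Suppose that $v\sim w$ and $a(v)>a(w)$. The set $U=\{y:a(y)\ge a(v)\}$ is finite. Exits from $U$ and entrances to $U$ alternate, so
$$\sum_{y\in U,\ z\notin U,\ y\sim z}\big(a(y)-a(z)\big)=\mathbf E_x[\#\text{exits}-\#\text{entrances}]\le1 .$$
Every term is positive, and one of them is $a(v)-a(w)$. This proves the Lipschitz bound.

Let $m=\|a\|_\infty$. Since $G$ is infinite and connected, there is a vertex at each distance $j\ge0$ from a maximizer of $a$. Thus, for $s=1,2$,
$$\sum_va(v)^s\ge\sum_{j\ge0}\big((m-j)^+\big)^s\ge\frac{m^{s+1}}{s+1}.\qquad\square$$

We record two consequences.

**Zero–one law.** Swapping $\xi(v)$ and $\xi(w)$ changes $\mathbf E_xS_\tau$ by at most $\operatorname{dist}(v,w)\,|\xi(v)-\xi(w)|$, uniformly in $\tau$. By Hewitt–Savage, each of the events $\{R(x)=\infty\}$ and $\{u(x)=\infty\}$ has probability $0$ or $1$.

**Local times.** By (1) and (3), $\mathbf E_vL_n(v)\le d\sqrt{2n}$ for every $v$. For an integer $k\ge1$, expand $L_n(v)^k$ as a sum over $k$ visit times, put the times in order, and apply the Markov property. This gives
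$$\mathbf E_xL_n(v)^k\le k!\,\mathbf E_xL_n(v)\,\big(\mathbf E_vL_n(v)\big)^{k-1}.$$
Since $\sum_vL_n(v)=n$, it follows that
$$
\sum_v\mathbf E_xL_n(v)^k\le C_{k,d}\,n^{(k+1)/2}. \tag{4}
$$

## 3. Explosion

Since $V$ is countable, it suffices to treat a fixed vertex $x$. By the zero–one law, it suffices to prove divergence with positive probability.

### Proof of (i)

Replacing $\xi$ by $\min(\xi,K)$ only lowers $R$. So we may assume that $\xi\le K$ and $\mathbb E\xi>0$. By (1), $R_n(x)/n\le K$ and $\mathbb ER_n(x)/n\ge\mathbb E\xi/d$. Fatou's lemma, applied to $K-R_n(x)/n$, gives
$$\mathbb E\Big[\limsup_n \frac{R_n(x)}n\Big]\ge\frac{\mathbb E\xi}d>0 .$$
Hence $R(x)=\infty$ with positive probability. $\square$

### Proof of (ii)

We first show that the expected value of the stopping problem is infinite. The walker stops immediately if the nearby scenery is uniformly negative. Otherwise it takes $k$ steps and then continues optimally. If $\inf_y\mathbb Eu(y)$ were finite, this rule would beat it by a fixed amount from every starting point.

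Related increment estimates, based on positive association and negative balls, give growth rates on $\mathbb Z^d$ in Bou-Rabee and Panagiotis [4]. Here the infimum takes the place of translation invariance.

**Lemma 2.** *If $\mathbb E\xi=0$ and $\xi\not\equiv0$, then $\mathbb Eu(x)=\infty$ for every $x$.*

*Proof.* Suppose that $m=\inf_y\mathbb Eu(y)$ is finite. Choose $\delta>0$ with $\theta=\mathbb P(\xi\le-\delta)>0$, and an integer $k$ with $\delta k/d\ge m+1$. Given $x$, let
$$A=\{\xi\le-\delta\text{ on }B(x,k)\}.$$
Then $\mathbb P(A)\ge\theta^{d^{k+1}}$, and $R_k(x)\le-(m+1)$ on $A$.

Iterating (2) gives $u\ge R_k+P^ku$. Use this bound on $A^c$, and use $u\ge0$ on $A$:
$$\mathbb Eu(x)\ge\mathbb E[R_k(x);A^c]+\mathbb E[P^ku(x);A^c].$$
Since $\mathbb ER_k(x)=0$, the first term equals $-\mathbb E[R_k(x);A]\ge(m+1)\mathbb P(A)$. Both $P^ku(x)$ and $\mathbf 1_{A^c}$ increase with the scenery, so by Harris's inequality the second term is at least $m\,\mathbb P(A^c)$. Therefore
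$$\mathbb Eu(x)\ge m+\theta^{d^{k+1}}\quad\text{for every }x,$$
which contradicts the definition of $m$. $\square$

*Finite variance, $G$ doubly transient.* By (1), changing $\xi(v)$ by $s$ changes $u_n(x)$ by at most $g(x,v)|s|$. Efron–Stein gives
$$\sup_n\operatorname{Var}u_n(x)\le\operatorname{Var}(\xi)\sum_vg(x,v)^2<\infty .$$
By Lemma 2 and monotone convergence, $\mathbb Eu_n(x)\to\infty$. Chebyshev's inequality now shows that $u_n(x)\to\infty$ in probability. Hence $u(x)=\infty$ almost surely.

*Finite variance, $G$ not doubly transient.* Some vertex $y$ has $\sum_vg(y,v)^2=\infty$. The same then holds for $x$, because $g(x,\cdot)\ge P^k(x,y)\,g(y,\cdot)$ for every $k$. Since $a_n\uparrow g(x,\cdot)$, we have $\|a_n\|_2\to\infty$. By (3),
$$\frac{\|a_n\|_\infty}{\|a_n\|_2}\le\Big(\frac3{\|a_n\|_2}\Big)^{1/3}\to0 .$$
By the central limit theorem, $\mathbb P(R_n(x)\ge\|a_n\|_2)$ has a positive limit. So with positive probability these events occur infinitely often, and then $R(x)=u(x)=\infty$.

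*Symmetric laws* (as in [1]). Choose $K$ so that $Y=\xi\mathbf 1_{\{|\xi|\le K\}}$ is not almost surely zero. The scenery $\xi'=2Y-\xi$ is obtained by reversing the signs of the values outside $[-K,K]$, so it has the same law as $\xi$.

Let $F$ be $u(x)$ if $G$ is doubly transient and $R(x)$ otherwise, viewed as a function of the scenery. It is a supremum of linear forms, so it is convex. The scenery $Y$ is bounded and centered, so the finite-variance cases give
$$\infty=F(Y)\le\tfrac12F(\xi)+\tfrac12F(\xi')\quad\text{almost surely}.$$
Hence $\mathbb P(F(\xi)=\infty)\ge\frac12$. This proves (ii). $\square$

## 4. Stabilization

Assume that $\mathbb E\xi<0$. Replacing $\xi$ by $\max(\xi,-K)$ raises every $S_n$ and leaves $\xi^+$ unchanged. For large $K$ the mean stays negative. After dividing by $K$, we may therefore assume that $\xi\ge-1$.

Now $S_n$ falls by at most $1$ at each step. If it reaches a height $s>0$, then it is positive at $\lceil s\rceil$ consecutive times. Thus
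$$
\sup_nS_n\le N:=\#\{n\ge1:S_n>0\}. \tag{5}
$$
So we only need to estimate $S_n$ at fixed times.

Put $\varepsilon=|\mathbb E\xi|/(2d)$. For $t\ge1$, let $\xi_t=\xi\mathbf 1_{\{\xi\le t\}}$, and let $S_n^{(t)}$ be the payoff in the scenery $\xi_t$. Constants $C$ below do not depend on $x$, $n$ or $t$.

**Lemma 3.** *For each even integer $r\ge2$ there is a constant $C$ such that*
$$
\mathbb E\mathbf P_x\big(S^{(t)}_n>-\varepsilon n\big)\le C\Big[\big(n^{-1/2}\,\mathbb E\xi_t^2\big)^{r/2}+n^{(1-r)/2}\,\mathbb E|\xi_t|^r\Big].
$$

*Proof.* Given the walk, $S_n^{(t)}=\sum_vL_n(v)\xi_t(v)/\deg v$ is a sum of independent variables. Its conditional mean is at most $-2\varepsilon n$, because $\mathbb E\xi_t\le\mathbb E\xi<0$. Centering increases $r$-th absolute moments by a factor of at most $2^r$. So by the inequalities of Markov and Rosenthal, the conditional probability of $\{S_n^{(t)}>-\varepsilon n\}$ is at most
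$$Cn^{-r}\Big[\Big(\mathbb E\xi_t^2\sum_vL_n(v)^2\Big)^{r/2}+\mathbb E|\xi_t|^r\sum_vL_n(v)^r\Big].$$

Now average over the walk. By (4), $\mathbf E_x\sum_vL_n(v)^r\le Cn^{(r+1)/2}$. Jensen's inequality with weights $L_n(v)/n$, followed by (4), gives
$$\mathbf E_x\Big(\sum_vL_n(v)^2\Big)^{r/2}\le n^{r/2-1}\sum_v\mathbf E_xL_n(v)^{r/2+1}\le Cn^{3r/4}.$$
Substituting these two bounds proves the lemma. $\square$

### Proof of (iii)

The $j$-th time at which $S_n$ is positive is at least $j$, and $j^q-(j-1)^q\le qj^{q-1}$. Hence
$$N^q\le q\sum_{n\ge1}n^{q-1}\mathbf 1_{\{S_n>0\}}.$$
We bound the expectation of this series by truncation, as in the classical Baum–Katz theorem [9].

Fix an even integer $r>4q$ and take $t=\sqrt n$. If $S_n>0$, then either $S_n^{(t)}>-\varepsilon n$ or $S_n-S_n^{(t)}>\varepsilon n$. Apply Lemma 3 to the first event, noting that $\mathbb E\xi_t^2\le\mathbb E\xi^2<\infty$. Apply Markov's inequality to the second, noting that $S_n-S_n^{(t)}$ is nonnegative and has mean at most $n\,\mathbb E[\xi;\xi>t]$. We obtain
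$$
\mathbb E\mathbf P_x(S_n>0)\le C\Big(n^{-r/4}+n^{(1-r)/2}\,\mathbb E\big[|\xi|^r;\xi^2\le n\big]+\mathbb E\big[|\xi|;\xi^2>n\big]\Big).
$$

Multiply by $n^{q-1}$ and sum over $n\ge1$. The first term has a finite sum because $r>4q$. For the other two, sum inside the expectation. Since $r>2q+1$,
$$
|\xi|^r\sum_{n\ge\max(1,\xi^2)}n^{q-(r+1)/2}\le C|\xi|^{2q+1},\qquad\quad |\xi|\sum_{1\le n<\xi^2}n^{q-1}\le|\xi|^{2q+1}.
$$
Thus $\mathbb E\mathbf E_xN^q\le C\big(1+\mathbb E|\xi|^{2q+1}\big)<\infty$, uniformly in $x$. By (5), this proves (iii). $\square$

### Proof of (iv)

Since $p>D$, we can choose $0<\gamma<\frac12<\beta$ with $\gamma p>\beta D$. Take $t=n^\gamma$ and put $B_n=B(o,n^\beta)$. We need three estimates.

First, $\mathbb E\xi_t^2\le t\,\mathbb E|\xi|$ and $\mathbb E|\xi_t|^r\le t^r$. So the bound in Lemma 3 is at most
$$C\big(n^{(\gamma-1/2)r/2}+n^{1/2+(\gamma-1/2)r}\big),$$
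which is summable if $r$ is large. Hence $\sum_n\mathbf P_o(S_n^{(t)}>0)<\infty$ almost surely.

Second, a union bound gives $\mathbb P(\max_{B_{2n}}\xi>n^\gamma)\le Cn^{\beta D-\gamma p}$. This is summable along powers of $2$. By Borel–Cantelli and monotonicity, almost surely $\xi\le n^\gamma$ on $B_n$ for all large $n$. For such $n$ we have $S_n=S_n^{(t)}$ unless the walk leaves $B_n$ before time $n$.

Third, summing the Carne–Varopoulos bound over $1\le k<n$ and $v\in B(o,n)\setminus B_n$ gives
$$\mathbf P_o(X_k\notin B_n\text{ for some }k<n)\le Cn^{D+1}\exp\big(-\tfrac12n^{2\beta-1}\big),$$
which is summable.

Together with (5), these estimates give $u(o)\le\mathbf E_oN=\sum_n\mathbf P_o(S_n>0)<\infty$ almost surely. By (2), $u$ is then finite everywhere. $\square$

This completes the proof of the Theorem.

## 5. The divisible sandpile

Start with masses $\sigma_0=1+\xi$. In each round, every vertex with mass above $1$ shares its excess equally among its neighbors. Let $\sigma_n$ be the configuration after $n$ rounds, and let $w_n(x)$ be the mass that $x$ has sent to each neighbor by then. The sandpile *stabilizes* if the *odometer* $\lim_nw_n$ is finite everywhere, and *explodes* otherwise.

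Accounting for the mass sent and received gives $(\sigma_n-1)/\deg=\zeta+Pw_n-w_n$. Hence
$$w_{n+1}=w_n+\frac{(\sigma_n-1)^+}{\deg}=\max(w_n,\ \zeta+Pw_n).$$
We have $w_0=u_0=0$. If $w_n=u_n$, then (2) and $0\le u_n\le u_{n+1}$ give $w_{n+1}=\max(u_n,u_{n+1})=u_{n+1}$. So the odometer is $u$.

Jensen's inequality gives $u(x)^q\le\mathbf E_x[(\sup_nS_n)^q]$. The Theorem therefore yields the following statement, which contains [1, Theorems 1.2 and 1.3].

**Corollary.** *The divisible sandpile with masses $1+\xi$ explodes almost surely under the hypotheses of (i) or (ii). It stabilizes almost surely under those of (iii) or (iv). Under (iii), its odometer satisfies $\sup_x\mathbb E[u(x)^q]<\infty$.*

*In particular, i.i.d. masses $\sigma$ with $\mathbb E\sigma<1$ and $\mathbb E(\sigma^+)^3<\infty$ stabilize almost surely on every infinite connected graph of bounded degree.*

## 6. A supplement for transitive graphs

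This section is not needed for the Theorem. It combines the event used in Lemma 2 with the uniform integrability argument behind conservation of density in [2].

**Proposition.** *If $G$ is vertex-transitive, $\mathbb E\xi=0$ and $\xi\not\equiv0$, then $u\equiv\infty$ almost surely.*

*Proof.* Suppose not. By the zero–one law and (2), $u$ is almost surely finite everywhere. Put $h=u-Pu$. By (2), $h=\max(\zeta,-Pu)$, so $\zeta\le h\le\zeta^+$. Thus the variables $h(v)$ are integrable, and by transitivity they have a common law. Fix $x$. The convex combinations
$$H_n=\frac1n\sum_{k<n}P^kh(x)=\frac{u(x)-P^nu(x)}n$$
are therefore uniformly integrable, with mean $\mathbb Eh(x)$.

Since $H_n^+\le u(x)/n\to0$, we get $\mathbb EH_n^+\to0$, and so $\mathbb Eh(x)\le0$. As $h\ge\zeta$ and $\mathbb E\zeta(x)=0$, this forces $h=\zeta$ almost surely. Hence
$$u(x)=R_n(x)+P^nu(x).$$
Moreover $\mathbb E|H_n|=2\,\mathbb EH_n^+\to0$, so $P^nu(x)/n\to0$ in probability.

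Choose $\delta>0$ with $\mathbb P(\xi\le-\delta)>0$. For large $n$, the events
$$\{P^nu(x)<\delta n/d\}\qquad\text{and}\qquad\{\xi\le-\delta\text{ on }B(x,n)\}$$
both have positive probability. Both are decreasing in the scenery. By Harris's inequality, applied to their complements, their intersection has positive probability. On it, $u(x)=R_n(x)+P^nu(x)<0$, a contradiction. $\square$

I do not know whether the Proposition holds on every graph of bounded degree.
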